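\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uk}{\underline{k}}
\newcommand{\co}{\mathsf{c}}
\newcommand{\si}{\mathsf{s}}

\title[Closed systems]{On the notion of closed systems: a short proof for an atom coupled to the radiation field}
\author{Claude}
\date{Autonomous unpublished manuscript}

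\begin{document}

\begin{abstract}
A dressed atom $P$ is placed far from a quantum system $Q$ with which it shares the quantized radiation field. Faupin, Fr\"ohlich and Schubnel have shown that $P$ then evolves for a long time as a closed system, even if it is entangled with $Q$. We give a short proof of their theorem, with a slightly better error bound. We add a second, uncoupled copy of the field and rotate the two copies into one another, by an angle that depends on the photon position. This rotation is unitary and transfers the coupling of $Q$ to the second copy. No propagation estimate for photons is needed.
\end{abstract}

\maketitle

\section{Introduction}

An experiment is normally analyzed without any reference to objects far away from it. In quantum theory this practice needs a justification. The system under study, $P$, may be entangled with a distant system $Q$, and both may emit and absorb quanta of one and the same massless field $E$. One would like to know that the expectation values of observables of $P$ can nevertheless be computed from the Hamiltonian of $P\vee E$ alone.

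For a neutral atom coupled to the electromagnetic field, this is the main theorem of Faupin, Fr\"ohlich and Schubnel \cite[Theorem 2.3]{FFS16}. Their proof, the only one we know of, separates near photons from far photons by the partition of unity of Derezi\'nski and G\'erard \cite{DG99}. This partition is an isometry from Fock space into a product of two Fock spaces, and it is not onto. They therefore show that the decoupled evolution stays close to its range. This takes one propagation estimate for the photons of the atom and another for the photons of $Q$. The first rests in turn on a bound for the spreading of the atom, and both use commutator estimates from \cite{BFS12}.

In this paper we avoid these steps. We give the \emph{true} system a second copy of the field, which is in its vacuum state and interacts with nothing. The true and the decoupled dynamics then act on the same Hilbert space. Apart from the direct interaction between $P$ and $Q$, they differ only in the copy to which $Q$ is coupled. Now we rotate the two copies into one another, by an angle that vanishes near the atom and equals $\pi/2$ near $Q$. This defines a \emph{unitary} operator $G$ commuting with all observables of $P$. Conjugation by $G$ moves the coupling of $Q$ from one copy to the other, exactly. It changes the rest of the Hamiltonian very little, because the angle varies slowly. The theorem then follows from Duhamel's formula. At positive times we need to know how many photons there are, but not where they are.

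Several of our tools are borrowed. A rotation with constant angle is the beam splitter of quantum optics (see, e.g., \cite{FO02}), and the restriction of $G^*$ to states with an empty second copy is the isometry of \cite{DG99}. Doubling a system and exchanging the copies locally is a known device in the study of causal evolutions \cite{ANW11}. From \cite{FFS16} we keep Cook's method with a cutoff in the atomic position, the way the photon number is bounded, and the use of exponential weights to control the identification operator. The photon cloud of the atom is estimated with the pull-through formula, following Fr\"ohlich \cite{Fr73,Fr74} and \cite{FFS16}. The singularity of the polarization vectors is treated in the manner of Lieb and Loss \cite[Appendix B]{LL03}.

The paper is organized as follows. Section \ref{sec:summary} contains the model, the assumptions and the theorem. The proof is given in Section \ref{sec:proof}, except for some time-independent estimates on the dressed atom, which are proven in Appendix \ref{app}. We use no lemma of \cite{FFS16}. Apart from textbook facts, we quote only the existence and regularity of the dressed one-atom states \cite{FFS14}, without which the theorem cannot be stated.

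\section{Summary and interpretation of the main result}\label{sec:summary}

\subsection{The model}

We work with Model 2 of \cite{FFS16}. Let $\fh=L^2(\R^3\times\{1,2\})$, with variable $\uk=(k,\lambda)$, and let $\cH_E$ be the symmetric Fock space over $\fh$, with vacuum $\Omega$. The symbols $a$, $a^*$, $\Gamma$ and $\dG$ have their usual meaning, $a^\sharp$ is either $a$ or $a^*$, and $\Phi(f)=a^*(f)+a(f)$. The energy and the position of a photon are $\omega=|k|$ and $y=i\nabla_k$. We set $H_E=\dG(\omega)$, $P_E=\dG(k)$ and $N=\dG(\one)$.

The Hilbert space and the Hamiltonian of the total system are
\begin{equation*}
\cH=\cH_P\otimes\cH_Q\otimes\cH_E,\qquad H=H_P+H_Q+H_E+H_{P,E}+H_{Q,E}+H_{P,Q}.
\end{equation*}
Here $\cH_P=L^2(\R^3_x)\otimes\C^2$ and $H_P=-\frac12\Delta_x+\mathrm{diag}(\omega_0,0)$, with $\omega_0>0$. The atom is coupled to the field by
\begin{equation*}
H_{P,E}=\sum_{m=1}^3\sigma_m\Phi(h^m_x),\qquad h_x^m=e^{-ik\cdot x}h^m,\qquad h^m(\uk)=-i\lambda_0\chi(k)|k|^{\frac12}\varepsilon^m(\uk),
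\end{equation*}
where the $\sigma_m$ are the Pauli matrices, $\lambda_0\in\R$, and $\chi\in C_0^\infty(\R^3;[0,1])$ equals $1$ for $|k|\le\frac12$ and $0$ for $|k|\ge1$. The polarization vectors $\varepsilon(\uk)$ are real unit vectors. We take them to be $C^1$ off the third axis, with
\begin{equation}\label{eq:pol}
|\nabla_k\varepsilon(\uk)|\le C/|k_\perp|,\qquad k_\perp=(k_1,k_2).
\end{equation}
This holds for the customary choice \cite{LL03}. (The choice is left implicit in \cite{FFS16}, where stronger bounds on the derivatives are used.)

The operator $H_Q$ on $\cH_Q$ is self-adjoint and bounded below. The interactions $H_{P,Q}$ and $H_{Q,E}$ are symmetric, and are bounded relative to $H_P+H_Q$ and to $H_Q+H_E$, respectively. It is assumed that $H$ is self-adjoint on $\D(H_P+H_Q+H_E)$. The Hamiltonians of the two subsystems are
\begin{align*}
H_{P\vee E}&=H_P+H_E+H_{P,E}\quad\text{on }\cH_0=\cH_P\otimes\cH_E,\\
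H_{Q\vee E}&=H_Q+H_E+H_{Q,E}\quad\text{on }\cH_\infty=\cH_Q\otimes\cH_E.
\end{align*}

Let $U$ be the operator $e^{ix\cdot P_E}$ followed by Fourier transformation in $x$. Then $UH_{P\vee E}U^*$ is the direct integral over $p\in\R^3$ of the operators
\begin{equation*}
H(p)=\tfrac12(p-P_E)^2+\mathrm{diag}(\omega_0,0)+H_E+\sum_{m}\sigma_m\Phi(h^m)
\end{equation*}
on $\C^2\otimes\cH_E$, which are self-adjoint on $\D(H_E+P_E^2)$. Let $E(p)=\inf\operatorname{spec}H(p)$.

\begin{theorem}[{\cite{FFS14}; for the smooth cutoff see \cite[Appendix A.1]{FFS16}}]\label{thm:gs}
For $0<\nu<1$ there is $\lambda_c(\nu)>0$ with the following property. If $|\lambda_0|<\lambda_c(\nu)$, then $E(p)$ is a simple eigenvalue of $H(p)$ for $|p|<\nu$, and its eigenprojection is real analytic in $p$.
\end{theorem}

As in \cite{FFS16}, we fix $\nu$, a coupling constant with $|\lambda_0|<\lambda_c(\nu)$, and a real analytic family of ground states $\psi_p\neq0$. Since only the existence of $\lambda_c(\nu)$ is asserted, we may take $\lambda_c(\nu)\le\frac16$. (The remark ending Appendix \ref{app} shows that no coupling constant covered by \cite{FFS16} is lost.) The \emph{dressed atom} with wave function $u\in L^2(\R^3)$ is the vector $\cJ(u)\in\cH_0$ given by
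\begin{equation}\label{eq:J}
(U\cJ(u))(p)=\hat u(p)\chi_\nu(p)\psi_p,
\end{equation}
where $\chi_\nu\in C_0^\infty(\R^3;[0,1])$ equals $1$ for $|p|<\nu/4$ and $0$ for $|p|>\nu/2$.

We identify $\cH_E\otimes\cH_E$ with the Fock space over $\fh\oplus\fh$, so that $a^*(f\oplus g)=a^*(f)\otimes\one+\one\otimes a^*(g)$. The \emph{identification operator} is the closed, unbounded operator
\begin{equation*}
I=\Gamma(\iota),\qquad \iota(f\oplus g)=f+g.
\end{equation*}
It merges two families of photons, and we regard it as an operator from $\cH_0\otimes\cH_\infty$ to $\cH$.

\subsection{Assumptions}

The atom starts within distance $R$ of the origin. The system $Q$ acts only on photons at distance at least $3d$ from the origin, and its own photons start there. The precise hypotheses are those of \cite{FFS16}. We write $\langle t\rangle=(1+t^2)^{1/2}$.

\begin{itemize}
\item[\textbf{(B1)}] (\emph{Initial state of the atom}) $u(x)=R^{-3/2}v(x/R)$, where $R\ge1$ and $v\in L^2(\R^3)$ is supported in the unit ball.
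\smallskip
\item[\textbf{(B2)}] (\emph{Initial state of $Q$ and its photons}) $\varphi\in\D(H_{Q\vee E})\cap\D(e^{\delta N})$ for some $\delta>0$, and $\Gamma(\one_{|y|\ge3d})\varphi=\varphi$.
\smallskip
\item[\textbf{(B3)}] (\emph{Direct interaction}) $\|H_{P,Q}\one_{|x|\le d}\|\le Cd^{-\beta}$ for some $\beta>0$.
\smallskip
\item[\textbf{(B4)}] (\emph{Coupling of $Q$ to the field}) $H_{Q\vee E}$ is self-adjoint on $\D(H_Q+H_E)$. As a quadratic form, $H_{Q,E}$ commutes with $a^\sharp(\one_{|y|\le3d}f)$ for every $f\in\fh$, and with $\Gamma(j(y))$ whenever $j(y)=1$ for $|y|\ge3d$.
\smallskip
\item[\textbf{(B5)}] (\emph{Emission of photons by $Q$}) The vectors $\varphi_t=e^{-itH_{Q\vee E}}\varphi$, $t\ge0$, lie in $\D(N)$, and $\|\dG(\one_{|y|\ge c_0t})\varphi_t\|\le C\langle t\rangle$ for some $c_0>1$.
\end{itemize}

\begin{remarks}
In \textbf{(B4)}, commutation with an operator $T$ means that
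\begin{equation}\label{eq:form}
\langle H_{Q,E}\phi',T\phi\rangle=\langle T^*\phi',H_{Q,E}\phi\rangle
\end{equation}
for all $\phi,\phi'\in\D(H_Q+H_E)\cap\D(T)\cap\D(T^*)$. By \textbf{(B2)}, \textbf{(B4)} and the closed graph theorem, $\sup_t\|H_E\varphi_t\|$ is finite.

The letter $C$ denotes constants independent of $t$, $d$ and $R$. They depend on $Q$ and $\varphi$ only through $\delta$, $\|e^{\delta N}\varphi\|$, $\sup_t\|H_E\varphi_t\|$ and the constants in \textbf{(B3)} and \textbf{(B5)}. All of these also enter the constants in \cite{FFS16}.
\end{remarks}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $d\ge R\ge1$, and assume \textbf{(B3)} and \textbf{(B4)}. Let $u_1,\dots,u_l$ satisfy \textbf{(B1)}, and let $\varphi_1,\dots,\varphi_l\in\cH_\infty$ be orthonormal vectors satisfying \textbf{(B2)} and \textbf{(B5)}. Set
\begin{equation*}
\Psi=\sum_{j=1}^lI(\cJ(u_j)\otimes\varphi_j),\qquad \psi=\frac{\Psi}{\|\Psi\|},\qquad \rho_P=\frac{\sum_j|\cJ(u_j)\rangle\langle\cJ(u_j)|}{\sum_j\|\cJ(u_j)\|^2},
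\end{equation*}
it being understood that $\Psi\ne0$. For every $0<\gamma\le1$ there is a constant $C$ such that
\begin{multline}\label{eq:main}
\Big|\big\langle e^{-itH}\psi,O_Pe^{-itH}\psi\big\rangle-\operatorname{Tr}_{\cH_0}\big(\rho_P\,e^{itH_{P\vee E}}O_Pe^{-itH_{P\vee E}}\big)\Big|\\
\le C\|O_P\|\Big((R/d)^{\frac{1-\gamma}2}+t\langle t\rangle d^{-\frac12}+td^{-\beta}\Big)
\end{multline}
for all $t\ge0$ and all bounded operators $O_P$ on $\cH_P$.
\end{theorem}

Theorem 2.3 of \cite{FFS16} is the same statement for $d>R^2$, with $t\langle t\rangle d^{-1/2}$ replaced by $\langle t\rangle(d/R^2)^{-1/2}+t^2d^{-1/2}$. It follows from \eqref{eq:main}, because $t\langle t\rangle\le R\langle t\rangle+t^2$. In \eqref{eq:main} the size $R$ of the wave packet affects only the error made at time zero. The proof is unchanged if a bounded real potential $V(x)$ is added to $H$ and $H_{P\vee E}$, as is needed for \cite[Corollary 2.4]{FFS16}; the constant then also depends on $\|V\|_\infty$.

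\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Plan of the proof}

The space $\cH_P\otimes\cH_Q\otimes\cH_E\otimes\cH_E$ can be read either as $\cH\otimes\cH_E$ or as $\cH_0\otimes\cH_\infty$. Correspondingly, it carries two self-adjoint Hamiltonians,
\begin{equation*}
A=H\otimes\one+\one\otimes H_E,\qquad B=H_{P\vee E}\otimes\one+\one\otimes H_{Q\vee E}.
\end{equation*}
The first generates the true dynamics, since $e^{-itA}(\Psi\otimes\Omega)=e^{-itH}\Psi\otimes\Omega$. The second generates the decoupled dynamics,
\begin{equation*}
\Xi_t=e^{-itB}\Xi,\qquad \Xi=\sum_{j=1}^l\cJ(u_j)\otimes\varphi_j.
\end{equation*}
Section \ref{sec:loc} contains the a priori bounds on $\Xi$ and $\Xi_t$. In Section \ref{sec:rot} we define the unitary operator $G$ and check that it nearly maps $B$ to $A$ and $\Xi$ to $\Psi\otimes\Omega$. In Section \ref{sec:end} we conclude that $e^{-itH}\Psi\otimes\Omega$ is close to $G\Xi_t$.

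\subsection{Notations and conventions}

A superscript $(1)$ or $(2)$ indicates the copy of $\cH_E$ on which an operator acts. We write $\omega$ also for $\omega\oplus\omega$, and set
\begin{equation*}
K=H_P+H_Q+H_E^{(1)}+H_E^{(2)},\qquad \cN=N^{(1)}+N^{(2)},\qquad \D=\D(K)\cap\D(\cN).
\end{equation*}
The space $\D$ is equipped with the graph norm of $K+\cN$. It is contained in $\D(A)\cap\D(B)$, and on it
\begin{equation}\label{eq:AB}
A=K+H_{P,E}^{(1)}+H_{Q,E}^{(1)}+H_{P,Q},\qquad B=K+H_{P,E}^{(1)}+H_{Q,E}^{(2)}.
\end{equation}
We use the standard bounds
\begin{equation}\label{eq:std}
\|a^\sharp(f)\phi\|\le\|f\|\,\|(N+1)^{\frac12}\phi\|,\qquad \|a^\sharp(f)\phi\|\le\|\omega^{-\frac12}f\|\,\|H_E^{\frac12}\phi\|+\|f\|\,\|\phi\|.
\end{equation}
We also use Duhamel's formula. Let $L$ and $L'$ be self-adjoint, let $X$ be bounded, and let $\phi\in\D(L)$ be such that $Xe^{-i\tau L}\phi\in\D(L')$ for $0\le\tau\le t$. Differentiating $\langle e^{-i\tau L'}\phi',Xe^{-i\tau L}\phi\rangle$ for $\phi'\in\D(L')$, one finds that
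\begin{equation}\label{eq:duhamel}
\big\|e^{-itL'}X\phi-Xe^{-itL}\phi\big\|\le\int_0^t\big\|(L'X-XL)e^{-i\tau L}\phi\big\|\,d\tau.
\end{equation}

\subsection{Localization and number of photons}\label{sec:loc}

We measure the extent of the atom and its photon cloud by the operator $\Lambda=|x|+\dG(|y-x|)$ on $\cH_0$. In position space it is multiplication by $|x|+\sum_i|y_i-x|$. The following lemma is proven in Appendix \ref{app}.

\begin{lemma}\label{lm:dressed}
We have $|y|^{1/2}h^m\in\fh$. If $u$ satisfies \textbf{(B1)} and $\xi=\cJ(u)$, then, for every $\mu\ge0$,
\begin{equation*}
\|H_{P\vee E}\xi\|\le C,\qquad \|e^{\mu N}\xi\|\le C_\mu,\qquad \|\Lambda^{\frac12}\xi\|^2\le CR.
\end{equation*}
If $v\neq0$, then also $\|\xi\|\ge1/C$.
\end{lemma}

The next lemma contains all that we need to know about the photons at positive times.

\begin{lemma}\label{lm:number}
For $t\ge0$ we have $\Xi_t\in\D$, $\|\nabla_x\Xi_t\|\le C$ and $\|\cN\Xi_t\|\le C\langle t\rangle$.
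\end{lemma}

\begin{proof}
It suffices to treat one term $\xi_t\otimes\varphi_t$, where $\xi_t=e^{-itH_{P\vee E}}\xi$. By \eqref{eq:std}, $H_{P,E}$ is infinitesimally $H_E$-bounded, so conservation of energy gives $\|(H_P+H_E)\xi_t\|\le C$. Hence $\|\nabla_x\xi_t\|\le C$ and $\|a^\sharp(h^m_x)\xi_t\|\le C$. Let $X=\min(N,n)$. Since $a^\sharp$ changes $X$ by at most one, $\|[H_{P\vee E},X]\xi_t\|\le C$ uniformly in $n$. We apply \eqref{eq:duhamel} with $L=L'=H_{P\vee E}$ and let $n\to\infty$. This gives $\|N\xi_t\|\le\|N\xi\|+Ct$.

Next, let $\pi=\one_{|y|<c_0t}$. Hardy's inequality $|y|^{-2}\le4\omega^2$ gives $\pi^2\le(2c_0t\omega)^2$. The square root is operator monotone, so $\pi\le2c_0t\omega$ as well. Expanding $\dG(\pi)^2=\sum_i\pi_i^2+\sum_{i\ne j}\pi_i\pi_j$, we obtain $\dG(\pi)^2\le(2c_0tH_E)^2$. Together with \textbf{(B5)}, this yields
\begin{equation*}
\|N\varphi_t\|\le\|\dG(\one-\pi)\varphi_t\|+2c_0t\|H_E\varphi_t\|\le C\langle t\rangle.\qedhere
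\end{equation*}
\end{proof}

\subsection{Rotation of the doubled Fock space}\label{sec:rot}

Fix $\theta\in C^\infty(\R^3;\R)$ with $\theta(y)=0$ for $|y|\le2$ and $\theta(y)=\pi/2$ for $|y|\ge3$. We define
\begin{equation*}
\co=\cos\theta(y/d),\qquad \si=\sin\theta(y/d),\qquad r=\begin{pmatrix}\co&\si\\-\si&\co\end{pmatrix},\qquad G=\Gamma(r).
\end{equation*}
The operator $r$ is unitary on $\fh\oplus\fh$. Hence $G$ is unitary, and
\begin{equation}\label{eq:cov}
Ga^\sharp(F)G^*=a^\sharp(rF),\qquad F\in\fh\oplus\fh.
\end{equation}
Moreover, $G$ commutes with $\cN$ and with all operators on $\cH_P\otimes\cH_Q$.

\begin{lemma}\label{lm:rot}
The operator $G$ maps $\D$ continuously into itself, and, for $\Theta\in\D$,
\begin{align}
\|[K,G]\Theta\|&\le Cd^{-1}\|\cN\Theta\|,\label{eq:free}\\
\|\one_{|x|\le d}[H_{P,E}^{(1)},G]\Theta\|&\le Cd^{-\frac12}\|(\cN+1)^{\frac12}\Theta\|,\label{eq:atom}\\
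H_{Q,E}^{(1)}G\Theta&=GH_{Q,E}^{(2)}\Theta.\label{eq:swap}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1} (free field). The operator $e^{iq\cdot y/d}$ translates $k$ by $q/d$, so its commutator with $\omega$ has norm at most $|q|/d$. By Fourier inversion, if $f\in C_0^\infty(\R^3)$, then $f(y/d)$ preserves $\D(\omega)$ and $\|[\omega,f(y/d)]\|\le d^{-1}\int|q||\hat f(q)|\,dq$. This applies to $\co$ and to $\one-\si$. Thus $b=r^*\omega r-\omega$ has norm at most $C/d$. In each sector of fixed photon number, $G^*KG=K+\dG(b)$. This proves \eqref{eq:free} and the assertion about $\D$.

\smallskip
\textbf{Step 2} (coupling of the atom). By \eqref{eq:cov},
\begin{equation*}
[H_{P,E}^{(1)},G]=G\sum_m\sigma_m\Phi\big((r^*-\one)(h_x^m\oplus0)\big).
\end{equation*}
The matrix $r^*-\one$ vanishes for $|y|\le2d$, and in position space $h^m_x$ is the translate of $h^m$ by $x$. For $|x|\le d$, the argument of $\Phi$ therefore has norm at most $2\|\one_{|y|\ge d}h^m\|\le2d^{-1/2}\||y|^{1/2}h^m\|$. Now \eqref{eq:atom} follows from \eqref{eq:std} and Lemma \ref{lm:dressed}.

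\smallskip
\textbf{Step 3} (coupling of $Q$). The reason for \eqref{eq:swap} is that $r(f\oplus g)=g\oplus(-f)$ in the region $|y|\ge3d$, the only region that $H_{Q,E}$ sees. To derive it from \textbf{(B4)}, we take matrix elements in the copy on which $H_{Q,E}$ does not act. The factor $\cH_P$ plays no role and is omitted.

Let $\cM$ be the span of the vectors $a^*(f_1)\cdots a^*(f_n)\Omega$ with $n\ge0$ and $f_i\in\D(\omega)$. Let $\D_Q$ be the set of vectors in $\D(H_Q+H_E)$ with finitely many photons. For $\alpha,\alpha'\in\cM$, define a bounded operator $T_{\alpha',\alpha}$ on $\cH_Q\otimes\cH_E$ by
\begin{equation*}
\langle\phi',T_{\alpha',\alpha}\phi\rangle=\langle\phi'\otimes\alpha',G(\alpha\otimes\phi)\rangle.
\end{equation*}
Here the photons of $\phi'$ are in the first copy and those of $\phi$ in the second. From $G=\Gamma(r)$ and \eqref{eq:cov} we read off that, on $\D_Q$,
\begin{gather*}
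T_{\Omega,\Omega}=\Gamma(\si),\qquad T_{a^*(f)\alpha',\Omega}=T_{\alpha',\Omega}\,a(\co f),\\
T_{\alpha',a^*(f)\alpha}=a^*(\co f)\,T_{\alpha',\alpha}-T_{a(\si f)\alpha',\alpha}.
\end{gather*}
By induction, each $T_{\alpha',\alpha}$ is a polynomial in $\Gamma(\si)$ and the operators $a^\sharp(\co f)$, $f\in\D(\omega)$. These operators satisfy \eqref{eq:form} by \textbf{(B4)}, because $\si=1$ and $\co=0$ for $|y|\ge3d$. They preserve $\D_Q$ by Step 1. As $H_{Q,E}$ is symmetric, \eqref{eq:form} can be applied to one factor at a time, and so it holds on $\D_Q$ for $T=T_{\alpha',\alpha}$. In other words,
\begin{equation*}
\big\langle\phi'\otimes\alpha',\big(H_{Q,E}^{(1)}G-GH_{Q,E}^{(2)}\big)(\alpha\otimes\phi)\big\rangle=0,\qquad\phi,\phi'\in\D_Q.
\end{equation*}
The vectors $\phi'\otimes\alpha'$ are total. Hence \eqref{eq:swap} holds on the algebraic tensor product $\D(H_P)\otimes\cM\otimes\D_Q$, which is dense in $\D$. Both sides are continuous on $\D$.
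\end{proof}

\begin{lemma}\label{lm:initial}
We have $\Xi\in\D(I)$ and $\|\Psi\otimes\Omega-G\Xi\|\le C(R/d)^{\frac{1-\gamma}2}$ for $0<\gamma\le1$.
\end{lemma}

\begin{proof}
Again we treat one term $\xi\otimes\varphi$. Choose $\mu$ with $e^{-2\mu}+e^{-2\delta}\le1$. Then $f\oplus g\mapsto e^{-\mu}f+e^{-\delta}g$ is a contraction, and so is its second quantization $I(e^{-\mu N}\otimes e^{-\delta N})$. Thus $\eta\otimes\varphi\in\D(I)$ for every $\eta\in\D(e^{\mu N})$, and
\begin{equation}\label{eq:I}
\|I(\eta\otimes\varphi)\|\le\|e^{\mu N}\eta\|\,\|e^{\delta N}\varphi\|.
\end{equation}

Let $\eta=\one_{\Lambda>2d}\,\xi$. All photons of $\xi-\eta$ lie in $\{|y|\le2d\}$, and all photons of $\varphi$ lie in $\{|y|\ge3d\}$. If $f$ and $g$ are supported in these two regions, then $r(f\oplus g)=(f+g)\oplus0$. Hence
\begin{equation*}
G\big((\xi-\eta)\otimes\varphi\big)=I\big((\xi-\eta)\otimes\varphi\big)\otimes\Omega.
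\end{equation*}
By \eqref{eq:I}, the remaining part $\eta\otimes\varphi$ contributes at most $C\|e^{\mu N}\eta\|$. Lemma \ref{lm:dressed} gives $\|\eta\|^2\le CR/d$. Since $N$ commutes with $\Lambda$, H\"older's inequality yields
\begin{equation*}
\|e^{\mu N}\eta\|\le\|\eta\|^{1-\gamma}\,\|e^{\mu N/\gamma}\xi\|^\gamma\le C(R/d)^{\frac{1-\gamma}2}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

\begin{proof}
Let $\zeta=\zeta_0(x/d)$, where $\zeta_0\in C_0^\infty(\R^3;[0,1])$ equals $1$ for $|x|\le\frac12$ and $0$ for $|x|\ge1$. This cutoff preserves $\D$. It commutes with $G$ and with every term of $A$ and $B$ other than $H_P$ and $H_{P,Q}$. By \eqref{eq:AB} and \eqref{eq:swap}, we have on $\D$
\begin{equation*}
A\zeta G-\zeta GB=H_{P,Q}\zeta G+G[H_P,\zeta]+\zeta[K,G]+\zeta[H_{P,E}^{(1)},G].
\end{equation*}
We apply this identity to $\Xi_\tau$. The first term on the right is at most $Cd^{-\beta}$, by \textbf{(B3)}. The second is at most $Cd^{-1}$, because $[H_P,\zeta]=-\frac12(\Delta\zeta)-\nabla\zeta\cdot\nabla_x$ and $\|\nabla_x\Xi_\tau\|\le C$. The last two are at most $C\langle\tau\rangle d^{-1/2}$, by Lemmas \ref{lm:number} and \ref{lm:rot}. Therefore \eqref{eq:duhamel} gives
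\begin{equation*}
\|e^{-itA}\zeta G\Xi-\zeta G\Xi_t\|\le C\big(t\langle t\rangle d^{-\frac12}+td^{-\beta}\big).
\end{equation*}
To remove the cutoff, note that $\|(1-\zeta)\Xi\|\le C(R/d)^{1/2}$ by Lemma \ref{lm:dressed}, since $|x|\le\Lambda$. By \eqref{eq:duhamel} with $L=L'=B$ and $X=1-\zeta$, we also have $\|(1-\zeta)\Xi_t\|\le\|(1-\zeta)\Xi\|+Ct/d$. Combining these bounds with Lemma \ref{lm:initial}, we arrive at
\begin{equation}\label{eq:norm}
\big\|e^{-itH}\Psi\otimes\Omega-G\Xi_t\big\|\le C\Big((R/d)^{\frac{1-\gamma}2}+t\langle t\rangle d^{-\frac12}+td^{-\beta}\Big).
\end{equation}

The operator $G$ is unitary and commutes with $O_P$, and the vectors $e^{-itH_{Q\vee E}}\varphi_j$ are orthonormal. Hence $\|G\Xi_t\|^2=\sum_j\|\cJ(u_j)\|^2\ge1/C$, and
\begin{equation*}
\frac{\langle G\Xi_t,O_PG\Xi_t\rangle}{\|G\Xi_t\|^2}=\frac{\langle\Xi_t,O_P\Xi_t\rangle}{\|\Xi_t\|^2}=\operatorname{Tr}_{\cH_0}\big(\rho_P\,e^{itH_{P\vee E}}O_Pe^{-itH_{P\vee E}}\big).
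\end{equation*}
The normalized expectation values of $O_P$ in two nonzero vectors $\Theta$ and $\Theta'$ differ by at most $4\|O_P\|\,\|\Theta-\Theta'\|/\|\Theta'\|$. Thus \eqref{eq:norm} implies \eqref{eq:main}.
\end{proof}

\appendix

\section{Appendix for Section \ref{sec:proof}}\label{app}

In this appendix we prove Lemma \ref{lm:dressed}. All bounds are uniform in $|p|\le\nu/2$. We write $h(\uk)=\sum_m\sigma_mh^m(\uk)$, so that $h(\uk)^*h(\uk)=\lambda_0^2\chi(k)^2|k|$.

\begin{proof}[Proof of Lemma \ref{lm:dressed}]
\textbf{Step 1} (energy cost of a photon). We claim that
\begin{equation}\label{eq:gap}
H(p-k)\ge E(p)-\tfrac78|k|\qquad\text{for all }k\in\R^3.
\end{equation}
Completing the square gives $H_E+\sum_m\sigma_m\Phi(h^m)\ge-\lambda_0^2\int\chi^2\,d\uk\ge-\frac{8\pi}3\lambda_0^2\ge-\frac14$. Hence
\begin{equation}\label{eq:kin}
\tfrac12(q-P_E)^2\le H(q)+\tfrac14\qquad\text{for all }q\in\R^3.
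\end{equation}
The trial state $\binom01\otimes\Omega$ shows that $E(p)\le p^2/2\le\frac18$. These two bounds prove \eqref{eq:gap} for $|k|\ge1$. For $|k|\le1$, we use that $|p-P_E|\le\frac12(p-P_E)^2+\frac12\le H(p)+\frac34$, and obtain
\begin{equation*}
H(p-k)\ge H(p)-|k|\,|p-P_E|\ge(1-|k|)H(p)-\tfrac34|k|\ge E(p)-\tfrac78|k|.
\end{equation*}

\smallskip
\textbf{Step 2} (number of photons in $\psi_p$). Let $g_n(\uk_1,\dots,\uk_n)=a(\uk_1)\cdots a(\uk_n)\psi_p$, and set
\begin{equation*}
M_n=H\Big(p-\sum_ik_i\Big)+\sum_i|k_i|-E(p).
\end{equation*}
By \eqref{eq:gap}, $M_n\ge\frac18\sum_i|k_i|$. The pull-through formula $a(\uk)H(q)=(H(q-k)+|k|)a(\uk)+h(\uk)$ gives, by induction and almost everywhere,
\begin{equation}\label{eq:pull}
M_ng_n=-\sum_{i=1}^nh(\uk_i)\,g_{n-1}(\uk_1,\dots,\uk_{i-1},\uk_{i+1},\dots,\uk_n).
\end{equation}
The same induction takes care of domains. If $g_{n-1}\in\D(H_E)$, then $g_n\in\C^2\otimes\cH_E$ almost everywhere, and \eqref{eq:pull} holds in each photon sector. The vectors of $\D(M_n)$ with finitely many photons form a core, so $g_n\in\D(M_n)\subset\D(H_E)$.

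Let $w(\uk)=8|\lambda_0|\chi(k)|k|^{-1/2}$. Then $w\in\fh$ and $\|h(\uk)\|=\frac18|k|w(\uk)$. By induction, \eqref{eq:pull} yields $\|g_n\|\le\|\psi_p\|\prod_iw(\uk_i)$. The $n$-photon wave function of $\psi_p$ is the vacuum component of $g_n/\sqrt{n!}$. Therefore
\begin{equation}\label{eq:exp}
\|e^{\mu N}\psi_p\|^2\le\|\psi_p\|^2\sum_{n\ge0}\frac{e^{2\mu n}\|w\|^{2n}}{n!}\le C_\mu.
\end{equation}

\smallskip
\textbf{Step 3} (size of the photon cloud). We have $g_1=-M_1^{-1}h(\uk)\psi_p$, which vanishes for $|k|\ge1$, and $\nabla_kM_1=k/|k|-(p-k-P_E)$. Let $|k|\le1$. By \eqref{eq:kin}, $\frac12(p-k-P_E)^2\le M_1+\frac38$. Since $M_1\ge|k|/8$, it follows that $\|(\nabla_kM_1)M_1^{-1}\|\le C|k|^{-1}$, and hence $\|\nabla_kM_1^{-1}\|\le C|k|^{-2}$. In view of \eqref{eq:pol}, each of the functions $g=g_1$ and $g=h^m$ is square integrable, is $C^1$ off the third axis, and obeys
\begin{equation*}
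\|\nabla_kg(\uk)\|\le C\,\one_{|k|\le1}\,|k|^{-\frac12}|k_\perp|^{-1}.
\end{equation*}
The right side belongs to $L^{3/2}(\R^3)$. Almost every line parallel to a coordinate axis misses the third axis, so $\nabla_kg$ is also the gradient in the sense of distributions.

The integral kernel of $|y|^{-1}$ is $(2\pi^2)^{-1}|k-k'|^{-2}$, and the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL01} states that $\iint|f(k)||f(k')||k-k'|^{-2}\,dk\,dk'\le C\|f\|_{L^{3/2}}^2$. For each polarization we thus get
\begin{equation*}
\big\||y|^{\frac12}g\big\|^2=\sum_{i=1}^3\big\langle\partial_{k_i}g,|y|^{-1}\partial_{k_i}g\big\rangle\le C\|\nabla_kg\|_{L^{3/2}}^2\le C,
\end{equation*}
first for mollifications of $g$, and then for $g$ by Fatou's lemma. For $g=h^m$ this is the first assertion of the lemma. For $g=g_1$ it says that
\begin{equation}\label{eq:cloud}
\big\|\dG(|y|)^{\frac12}\psi_p\big\|=\big\||y|^{\frac12}g_1\big\|\le C.
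\end{equation}

\smallskip
\textbf{Step 4} (wave packets). Conjugation by $U$ turns $H_{P\vee E}$, $N$, $\dG(|y-x|)$ and $x$ into $H(p)$, $N$, $\dG(|y|)$ and $i\nabla_p$, respectively. By \eqref{eq:J}, the bound $|E(p)|\le\frac14$, \eqref{eq:exp} and \eqref{eq:cloud}, the vectors $H_{P\vee E}\xi$, $e^{\mu N}\xi$ and $\dG(|y-x|)^{1/2}\xi$ are bounded uniformly in $R$. Since $\chi_\nu(p)\psi_p$ is $C^1$ with compact support,
\begin{equation*}
\big\||x|\xi\big\|=\big\|\nabla_p(\hat u\chi_\nu\psi_p)\big\|\le C\big(\||x|u\|+\|u\|\big)\le CR.
\end{equation*}
Hence $\|\Lambda^{1/2}\xi\|^2\le CR$. Finally, as $R\ge1$,
\begin{equation*}
\|\xi\|^2\ge\frac1C\int_{|p|<\nu/4}|\hat u(p)|^2\,dp\ge\frac1C\int_{|q|<\nu/4}|\hat v(q)|^2\,dq.
\end{equation*}
The last integral is positive if $v\ne0$, because $\hat v$ is entire.
\end{proof}

\begin{remark}
The normalization $\lambda_c(\nu)\le\frac16$ serves only to obtain \eqref{eq:gap}, and any constant smaller than $1$ would do in place of $\frac78$. Such a bound also holds for the threshold used in \cite[Appendix A.1]{FFS16}. That threshold is chosen so that $F(q)=q^2/2-E(q)$ satisfies $|F(q)|\le\frac1{36}$ for $|q|\le(1+\nu)/2$. Being a supremum of affine functions, $F$ is convex. For $|k|\le\frac12$ this gives $F(p-k)-F(p)\le|k|/9$, and hence
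\begin{equation*}
E(p-k)-E(p)+|k|\ge|k|/3.
\end{equation*}
The left side is nondecreasing along rays from $k=0$, by the standard inequality $E(q-k)+|k|\ge E(q)$ (add to a trial state one photon with momentum concentrating at $k$). It is also at least $|k|-C$. So it is bounded below by a positive multiple of $|k|$ on all of $\R^3$.
\end{remark}

\end{document}
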